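# Generic cuspidal representations of $p$-adic classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a quasi-split unitary, symplectic or special orthogonal group over a non-Archimedean local field of odd residue characteristic. For every Whittaker datum, we determine which of the cuspidal representations constructed by Stevens are generic. The answer is an explicit reduction to depth zero, with no restriction on the rank, the characteristic or the ramification. We also give a genericity criterion for every irreducible representation that shares a semisimple character with a cuspidal one.

## 1. Introduction

Let $F/F_0$ be an extension of degree one or two of non-Archimedean local fields with odd residue characteristic $p$. Let $(V,h)$ be a non-degenerate $\epsilon$-hermitian space of dimension $N$ over $F$, and let $G$ be its unitary, symplectic or special orthogonal group. We assume that $G$ is quasi-split and is not a torus. In this article we read off the genericity of a cuspidal representation of $G$ from its inducing data.

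A *Whittaker datum* $\mathfrak w$ is a conjugacy class of pairs $(U,\chi)$, with $U$ a maximal unipotent subgroup and $\chi$ a non-degenerate character of $U$. A representation $\pi$ is *$\mathfrak w$-generic* if $\operatorname{Hom}_U(\pi,\chi)\ne0$. These representations are the input of the Langlands–Shahidi method, and Shahidi's conjecture [Sh90] makes them the base points of tempered $L$-packets. Stevens [St08] constructed all cuspidal representations of $G$ by compact induction, but his construction does not show which ones are generic.

For $\mathrm{GL}_N$ all cuspidal representations are generic, and the Whittaker functional is located inside the type in [BH98, PS08]. For other groups the following was known.

- DeBacker and Reeder treated depth zero [DR09], and Murnaghan the unramified group $U(2,1)$ [Mu95].
- Kostant sections detect genericity for certain tame cuspidal representations, when $p$ is large and the characteristic is zero [DR10, Ka19, FKS23].
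- For all odd $p$, Blondel and Stevens studied $\mathrm{Sp}_4$ and raised the problem for classical groups in general [BlS09]. Nadimpalli then studied $U(2,1)$ [Na19].

The last two works proceed case by case. Both rest on the set $\mathfrak X_\beta(F_0)$ of Borel subgroups on whose unipotent radical the function $\psi_\beta$ attached to the stratum is a character.

We now state our result. A cuspidal representation of positive depth has the form $\pi=\operatorname{ind}_J^G(\kappa\otimes\tau)$, and is built on a skew semisimple stratum $[\Lambda,n,0,\beta]$. Write $\beta=\sum\beta_i$ for the decomposition into simple blocks. The centraliser $G_\beta$ is a product of classical groups $G_i$ defined by hermitian spaces over the fields $F[\beta_i]$. The representation $\tau$ induces to a depth-zero cuspidal representation $\pi_0$ of $G_\beta$.

The Whittaker data of a classical group are labelled $\mathfrak w(c)$ by scalars $c$ (Lemma 2.1). Put $e=1$ if $G$ is even orthogonal, and $e=0$ otherwise. Let $c_i$ be the leading coefficient of the Laurent expansion of
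$$\frac{c\,T^e}{\det(T-\beta)}$$
at $T=\beta_i$; formula (3.1) covers inseparable $\beta_i$ as well. We say that $\mathfrak w(c)$ *descends* if each $G_i$ has a Whittaker datum $\mathfrak w_i(c_i)$ with label $c_i$. This is an explicit condition on the hermitian forms. When it holds, we put $\mathfrak w_\beta=\prod\mathfrak w_i(c_i)$.

**Theorem 1.1.** *The representation $\pi$ is $\mathfrak w(c)$-generic if and only if $\mathfrak w(c)$ descends and $\pi_0$ is $\mathfrak w_\beta$-generic.*

In particular, genericity depends neither on the semisimple character nor on $\kappa$. The set $\mathfrak X_\beta(F_0)$ is non-empty exactly when some Whittaker datum descends (Corollary 8.1). Theorem 8.2 extends the criterion to non-cuspidal representations and exhibits a vector on which the Whittaker functional does not vanish.

Theorem 1.1 contradicts one case in each of the arXiv versions of [Na19] and [BlS09], where a whole family is asserted to be non-generic. The appendix explains this and checks a counterexample by hand.

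The main difficulty is that a semisimple character is given by a formula only on a deep subgroup. We prove that it nevertheless equals $\psi_\beta$ on every maximal unipotent subgroup that matters (Theorem 5.1). The proof moves through the building of $G_\beta$ in the direction that contracts the unipotent subgroup. Such contractions go back to Rodier [Ro75], and in depth zero to Barbasch and Moy [BM94]. Our $c$-vectors are a form of the familiar description of Kostant sections by cyclic vectors; compare [Ko99, DR10].

Sections 2 and 3 set up Whittaker data and types. Section 4 associates a Borel subgroup of $G_\beta$ to a suitable Borel subgroup of $G$. Section 5 computes semisimple characters on unipotent subgroups, and Section 6 identifies the descended datum. Section 7 treats $\kappa$ and $\tau$, and Section 8 proves the main results.

## 2. Preliminaries

**2.1.** Representations are smooth and complex. A bar denotes the Galois involution of $F/F_0$, and $h$ is linear in its first variable. The valuation $\operatorname{val}$ is normalised on $F_0$. Fix a character $\psi$ of $F_0$ with conductor $\mathfrak p_{F_0}$, and put $\psi_F=\psi\circ\operatorname{tr}_{F/F_0}$. Let $A=\operatorname{End}_F(V)$, and let $\mathfrak g$ be its space of skew elements. We write
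$$\langle x,x'\rangle=\operatorname{tr}_{F/F_0}\operatorname{tr}(xx'),\qquad \psi_b(g)=\psi\langle b,g-1\rangle,\qquad \operatorname{cay}(x)=\frac{1+x/2}{1-x/2}.$$

**2.2.** In this paragraph $G$ is any classical group. Put $N'=N-e$. Borel subgroups correspond to flags $0=V_0\subset\dots\subset V_{N'}=V$ with $V_k^\perp=V_{N'-k}$. The steps have dimension one, except that the middle step is a plane when $e=1$. Put
$$\tilde{\mathfrak u}=\{x\in A: xV_k\subset V_{k-1}\text{ for all }k\},\qquad \mathfrak u=\tilde{\mathfrak u}\cap\mathfrak g,\qquad U=\operatorname{cay}(\mathfrak u).$$

Call $\alpha\in\mathfrak g$ *Hessenberg* for $U$ if $\alpha V_k\subset V_{k+1}$ for all $k$. Since $p\ne2$, the simple root spaces generate $\mathfrak u$. So the condition is equivalent to $\langle\alpha,[\mathfrak u,\mathfrak u]\rangle=0$, and also to $\psi_\alpha$ being a character of $U$. Then $\psi_\alpha(\operatorname{cay}x)=\psi\langle\alpha,x\rangle$ for $x\in\mathfrak u$. Every smooth character of $U$ arises in this way, with $\alpha$ unique modulo $\mathfrak u^\perp$.

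Let $c\in F^\times$. A *$c$-vector* for $\alpha\in\mathfrak g$ is a vector $v$ with
$$h(\alpha^kv,v)=0\quad(0\le k<N'-1),\qquad h(\alpha^{N'-1}v,v)=c.$$
The spaces $V_k=\operatorname{span}(v,\dots,\alpha^{k-1}v)$, for $k\le N'/2$, then determine a flag. The element $\alpha$ is Hessenberg for this flag, and $\psi_\alpha$ is non-degenerate. Conversely, if $\alpha$ is Hessenberg and $\psi_\alpha$ is non-degenerate, then $V_1$ contains a $c$-vector for some $c$.

**Lemma 2.1.**

1. *The pairs $(U,\psi_\alpha)$ given by $c$-vectors, if there are any, form one Whittaker datum $\mathfrak w(c)$.*
2. *The datum $\mathfrak w(c)$ exists if and only if $\bar c=\epsilon(-1)^{N'-1}c$ and $V$ has a subspace of dimension $N'$ of the following kind: hyperbolic if $N'$ is even, and the orthogonal sum of a hyperbolic space and a line representing $(-1)^{(N'-1)/2}c$ if $N'$ is odd.*
3. *The vector $v$ is a $c$-vector if and only if $Z_v(T):=h((T-\alpha)^{-1}v,v)$ equals $cT^e/\det(T-\alpha)$.*

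*Proof.* Choose a self-dual grading that splits the flag, and replace $\alpha$ by its component that moves each piece to the next. This changes neither $\psi_\alpha$ nor $c$. Now $\alpha^{N'}v=0$, and the Gram matrix of $v,\dots,\alpha^{N'-1}v$ is anti-diagonal with alternating entries $\pm c$. If $e=1$, then $\alpha$ kills the line orthogonal to these vectors. This gives (2).

By Witt's theorem, any two such pairs $(\alpha,v)$ are conjugate under an isometry. In the orthogonal case we correct its determinant by $-1$, or by the reflection in that line. This gives (1).

For (3), note that $\det(T-\alpha)Z_v$ is a polynomial. Its leading term is $cT^e$ exactly when $v$ is a $c$-vector, and it is odd when $e=1$. ∎

**2.3.** We use additive norms on finite-dimensional $F_0$-vector spaces [GI63]. Any two norms have a common orthogonal basis, and an orthogonal basis of a subspace extends to the whole space. Averaging the values on a common orthogonal basis defines the *midpoint* of two norms. This operation commutes with duality.

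A normed space $W$ has a graded space $\operatorname{gr}W$, of the same dimension over the graded field $\operatorname{gr}F_0$. If the norm is self-dual for a form, then the graded form is non-degenerate, and $\operatorname{gr}$ commutes with orthogonal complements.

## 3. Strata and cuspidal representations

**3.1.** Let $[\Lambda,n,0,\beta]$ be a skew semisimple stratum with $\beta\ne0$ and splitting $V=\perp_iV^i$. Let $B$ be the centraliser of $\beta$ in $A$, and put $\mathfrak g_\beta=B\cap\mathfrak g$. Put $E_i=F[\beta_i]$ and $m_i=\dim_{E_i}V^i$. Let $Q_i$ be the minimal polynomial of $\beta_i$, of degree $d_i$, and put $Q=\prod Q_i^{m_i}$.

Fix non-zero $F$-linear forms $\lambda_i:E_i\to F$ that commute with the involutions. Then $h=\lambda_i\circ h_i$ on $V^i$ for a unique $\epsilon$-hermitian form $h_i$ over $E_i$. We have $G_\beta=\prod G_i$, where $G_i$ is the classical group of $h_i$. We apply §2.2 to $G_i$, with $\psi_F\circ\lambda_i$ in place of $\psi_F$. Put $m_i'=m_i-1$ if $G_i$ is even orthogonal, and $m_i'=m_i$ otherwise.

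Define $\delta_i\in E_i^\times$ by requiring that $\lambda_i(\delta_i^{-1}\beta_i^k)$ be $0$ for $0\le k<d_i-1$ and $1$ for $k=d_i-1$. If $E_i/F$ is separable and $\lambda_i$ is the trace, then $\delta_i=Q_i'(\beta_i)$. Put
$$R_i=cT^eQ_i^{m_i'}/Q,\qquad c_i=\delta_i^{-m_i'}R_i(\beta_i)\in E_i^\times.\tag{3.1}$$

**3.2.** Let $\mathcal Y$ be the building of $G_\beta$, viewed as the set of self-dual norms on $V$ that are direct sums of $E_i$-norms on the $V^i$ [BrS09]. It is locally compact, and $G_\beta$ acts cocompactly on it. Its rational points are the affine classes of self-dual lattice sequences for $\beta$. Let $P_y$ be the stabiliser of $y$ in $G_\beta$, and $P_y^+$ its pro-$p$ radical.

A point $y$ gives an operator norm $\nu=\nu_y$ on $A$, which is self-dual for $\langle\ ,\ \rangle$. Subscripts such as $B_{\ge0}$ refer to $\nu$. If $y$ lies in the apartment of a maximal split torus $S$ and $\omega$ is a real cocharacter of $S$, then $\nu_{y+\omega}=\nu_y+a(\omega)$ on the weight space of weight $a$.

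We use the following results from [BK93], [St05, §3], [SkS20], [KSS21, §§8–9] and [St08]. In (S2)–(S4) the points are rational.

**(S1)** The normalised critical exponent is a number $-r$, with $0<r\le-\nu(\beta)$. It is independent of $y$, and its denominator is bounded in terms of $N$. For every $x\in A$ there is $x_0\in B$ with $\nu(x-x_0)\ge\nu([\beta,x])+r$. By continuity this holds at every point of $\mathcal Y$.

**(S2)** There is $\gamma\in\mathfrak g$ with $\nu(\beta-\gamma)\ge-r$, which is either zero or defines a skew semisimple stratum on the same lattice sequence with $r(\gamma)>r$. The rings attached to the stratum satisfy $\mathfrak H(0)=\mathfrak J(0)=A_{\ge0}$ and
$$\mathfrak H(\beta)=B_{\ge0}+\mathfrak H(\gamma)_{>r/2},\qquad \mathfrak J(\beta)=B_{\ge0}+\mathfrak J(\gamma)_{\ge r/2}.$$
A semisimple character of $1+\mathfrak H(\beta)_{>0}$ restricts to $\psi_{\beta-\gamma}\theta_\gamma$ on $1+\mathfrak H(\beta)_{>r/2}$. Here $\theta_\gamma$ is a semisimple character for $\gamma$, trivial if $\gamma=0$. Passing from $\gamma$ to $\beta$ is thus a finite induction.

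**(S3)** The transfers $\theta_y$ of a semisimple character to the various points $y$ are pairwise intertwined by every element of $B^\times$. So they glue to a $G_\beta$-invariant function $\Theta$ on the union of their domains.

**(S4)** Take the characters to be skew, and restrict them to $G$. The groups $H^1_y\subset J^1_y\subset J_y=P_yJ_y^1$ normalise $\theta_y$, and $J_y/J^1_y=P_y/P_y^+$. There is a unique irreducible representation $\eta_y$ of $J_y^1$ containing $\theta_y$, and its dimension is $[J^1_y:H^1_y]^{1/2}$. The intertwining of $\theta_y$ in $G$ is $J_y^1G_\beta J_y^1$.

**(S5)** Let $y$ be a vertex. A *$\beta$-extension* is an extension $\kappa$ of $\eta_y$ to $J_y$ with the following property. If $y'$ is a rational point in general position near $y$, with lattice sequence $\Lambda'$, then $\kappa|_{P_{y'}^+J^1_y}$ and $\eta_{y'}$ induce the same representation of the pro-$p$ group $P_1(\Lambda')=G\cap(1+\mathfrak a_1(\Lambda'))$. Such extensions exist [St08, Proposition 3.7, Theorem 4.1].

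Every cuspidal representation of positive depth is of the form $\operatorname{ind}_{J_y}^G(\kappa\otimes\tau)$. Here $G_\beta$ has compact centre, $y$ is a vertex, and $\tau$ is an irreducible cuspidal representation of $P_y/P_y^+$ ([St08], with the correction in [MS14]). We put $\pi_0=\operatorname{ind}_{P_y}^{G_\beta}\tau$.

We record two consequences for $\mathfrak g$. Since $\mathfrak g_\beta^\perp=[\beta,\mathfrak g]$, (S1) gives:

**(3.2)** If $\nu(x)\ge k$ and the class of $x$ in degree $k$ annihilates $\operatorname{gr}\mathfrak g_\beta$, then $x\equiv[\beta,z]$ modulo $\mathfrak g_{>k}$, with $\nu([\beta,z])\ge k$ and $\nu(z)\ge k+r$.

Expanding the Cayley transform gives:

**(3.3)** If $\nu(z)>0$, then conjugation by $\operatorname{cay}(z)$ takes $\beta+b$ to $\beta+b-[\beta,z]$, up to terms of norm at least $\nu(z)+\min\{\nu(b),\nu([\beta,z])\}$.

**3.3.** We need a description of the rings that does not mention $\gamma$. Choose a $\nu$-orthogonal decomposition $A=B\oplus M$ that is stable under the adjoint, and put $\mathfrak m=M\cap\mathfrak g$. Choose orthogonal bases $(x_j)$ of $B$ and of $M$, consisting of symmetric or skew elements, such that the $[\beta,x_j]$ with $x_j\in M$ are orthogonal too.

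Put $r_j=\nu(x_j)-\nu([\beta,x_j])$. Thus $r_j=-\infty$ on $B$, and $r_j\ge r$ on $M$ by (S1). For $t\ge0$, let $\mu_t=\mu_{y,t}$ be the norm with orthogonal basis $(x_j)$ and
$$\mu_t(x_j)=\nu(x_j)-\max\{t,r_j/2\}.$$

**Lemma 3.1.**

1. *The norm $\mu_t$ is the smallest norm bounded below by*
$$\mu_t^\flat(x)=\min\left\{\nu(x)-t,\ \tfrac12\bigl(\nu(x)+\nu([\beta,x])\bigr)\right\}.$$
*In particular it is independent of the choices, and Lipschitz in $(y,t)$.*
2. *We have $\mu_t(xx')\ge\min\{\mu_t(x)+\nu(x'),\ \nu(x)+\mu_t(x')\}\ge\mu_t(x)+\mu_t(x')+t$.*
3. *For rational $y$, we have $\{\mu_t>0\}=\mathfrak H(\beta)_{>t}$ and $\{\mu_t\ge0\}=\mathfrak J(\beta)_{\ge t}$.*
4. *On $\mathfrak m$ we have $\mu_t=\mu_0\le\nu-r/2$ for $t\le r/2$. This norm is self-dual for the alternating form $\langle\beta,[x,x']\rangle$.*

*Proof.* The function $\mu^\flat_t$ equals $\mu_t$ on multiples of basis vectors. By orthogonality, its value at $x$ is at most its value at each component of $x$. This gives (1). For multiples of basis vectors, (2) follows from (1) and the Leibniz rule, and the general case follows by bilinearity.

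For $t\ge r/2$, the function $\mu_t^\flat$ is the same for $\beta$ and for $\gamma$. For $t\le r/2$, the basis shows that $\{\mu_t>0\}=B_{>t}+\{\mu_{r/2}>0\}$, and likewise with weak inequalities. This is the recursion (S2), so (3) holds.

On $\mathfrak m\cong\mathfrak g/\mathfrak g_\beta$, the norm dual to $\nu$ under the alternating form is $x\mapsto\nu([\beta,x])$. The norm $\mu_0$ is the midpoint of these two, which gives (4). ∎

For every $y\in\mathcal Y$, put $\tilde H_y(t)=1+\{\mu_{y,t}>0\}$, and define $H^1_y$, $J^1_y$, $J_y$ through (3).

In an apartment we may take the $x_j$ to be weight vectors. Their norms are then rational affine functions of $y$. Hence every point is a limit of rational points having the same groups $H^1_y,J^1_y,J_y$. So $\Theta$ is a character of every $\tilde H_y(0)$, and (S4) holds for every $y$. For $y'$ near $y$ we have $H^1_y\subset H^1_{y'}\subset J_{y'}\subset J_y$.

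For $t<r/2$ we have
$$\operatorname{gr}_{\mu_t}\mathfrak g=\operatorname{gr}\mathfrak g_\beta\oplus\operatorname{gr}\mathfrak m,$$
and the second summand does not depend on the choice of $M$. The Cayley transform identifies the degree-zero part of $\operatorname{gr}\mathfrak m$ with $J^1_y/H^1_y$.

**3.4.** The next lemma is a version of the commutator formulas of [BK93, §3.2]. Write $(g,u)=gug^{-1}u^{-1}$.

**Lemma 3.2.** *Let $y$ be rational. Let $k,k'>0$ and $0\le R<k+2k'$, and suppose that*
$$\nu(g-1)\ge k,\quad \nu([\beta,g])\ge k-R,\quad \nu(u-1)\ge k',\quad \nu([\beta,u])\ge k'-R.$$
*Then $(g,u)\in\tilde H_y(t)$ for $0\le t<k+k'$, and $\Theta((g,u))=\psi\langle g^{-1}\beta g-\beta,\,u-1\rangle$.*

*Proof.* The element $w=(g,u)-1$ has $\nu(w)\ge k+k'$ and $\nu([\beta,w])\ge k+k'-R$. So $\mu_t^\flat(w)>0$.

Suppose that $R\ge r$. The hypotheses then hold for $\gamma$, and $(g,u)\in\tilde H_y(r/2)$. Moreover $w\equiv gug^{-1}-u$ modulo $A_{>r}$. Hence the formula holds for the character $\psi_{\beta-\gamma}$ and the element $\beta-\gamma$. It holds for $\theta_\gamma$ and $\gamma$ by induction, and we multiply the two.

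Suppose that $R<r$. By (S1) write $g=g_0g_1$ and $u=u_1u_0$, with $g_0\in1+B_{\ge k}$, $u_0\in1+B_{\ge k'}$, and
$$\nu(g_1-1)\ge k+r-R,\qquad \nu(u_1-1)\ge k'+r-R.$$
Put $q=(g_0,u_0)$, so that $\Theta(q)=1$. We have
$$(g,u)=g_0(g_1,u)g_0^{-1}\cdot(g_0,u_1)\cdot(u_1,q)\cdot q.$$
The case $R=r$ applies to the three commutators shown. The first gives the required value, and the second gives $1$. So does the third, because $(k'-R)+(k+k')>0$. ∎

Put $\Delta=\Theta\psi_\beta^{-1}$. This is a locally constant $G_\beta$-invariant function.

**Lemma 3.3.** *Let $y\in\mathcal Y$ and $0\le t<r/2$. If $\nu(g-1)\ge r-2t$ and $\nu([\beta,g])\ge-2t$, then conjugation by $g$ preserves $\mu_t$, and it preserves $\Delta$ on $\tilde H_y(t)$.*

*Proof.* Since $\nu(g^{-1}\beta g-\beta)\ge-2t$, conjugation preserves $\mu^\flat_t$. To treat a given element of $\tilde H_y(t)$, we may increase $t$ slightly and take $y$ rational. The quotient
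$$\Delta(gug^{-1})/\Delta(u)=\Theta((g,u))\,\psi\langle\beta-g^{-1}\beta g,\,u-1\rangle$$
is a character of $\tilde H_y(t)$. This group is topologically generated by its elements $1+x$ with $x\in F_0x_j$. For such an element apply Lemma 3.2, with $k=r-2t$, $k'=\nu(x)$ and $R=\max\{r,r_j\}$. ∎

## 4. Borel subgroups of the centraliser

A *triple of level $t\ge0$* is a triple $(y,U,\alpha)$ in which $\alpha$ is Hessenberg for $U$ and $b=\alpha-\beta$ satisfies $\nu_y(b)\ge-2t$. We write $\dot b$ for the class of $b$ in degree $-2t$, viewed as a linear form on $\operatorname{gr}_\nu\mathfrak g$.

**Proposition 4.1.** *Let $(y,U,\alpha)$ be a triple of level $t<r/2$. Then $G_\beta$ has a Borel subgroup, with unipotent radical $U_\beta$ and a maximal split torus $S$ whose apartment contains $y$, such that:*

1. *$\operatorname{gr}_\nu\mathfrak u\cap\operatorname{gr}\mathfrak g_\beta=\operatorname{gr}\mathfrak u_\beta$;*
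2. *$\operatorname{gr}_{\mu_t}\mathfrak u=\operatorname{gr}\mathfrak u_\beta\oplus L$, with $L$ a Lagrangian subspace of $\operatorname{gr}\mathfrak m$;*
3. *$\dot b$ vanishes on $\operatorname{gr}\mathfrak g_{\beta,a}$ for every positive root $a$ that is not simple.*

*Proof.* The algebra $\mathcal N=\operatorname{gr}_\nu\tilde{\mathfrak u}\cap\operatorname{gr}B$ is nilpotent and stable under the adjoint. It acts $\operatorname{gr}E_i$-linearly on the graded hermitian space $\operatorname{gr}V^i$. If the action is non-zero, the last non-zero space $\mathcal N^k\operatorname{gr}V^i$ is isotropic and is killed by $\mathcal N$.

So $\mathcal N$ acts by zero if $\operatorname{gr}V^i$ is anisotropic, and otherwise it kills an isotropic graded line $\mathcal L$. Repeating the argument on $\mathcal L^\perp/\mathcal L$, we find a maximal isotropic graded flag that is lowered by $\mathcal N$. Since $p\ne2$, this flag lifts to a Witt decomposition of $V^i$ that is orthogonal for $y$. We obtain $S$ and a minimal parabolic subgroup of $G_\beta$, whose nilradical $\mathfrak u_\beta$ satisfies
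$$\operatorname{gr}_\nu\mathfrak u\cap\operatorname{gr}\mathfrak g_\beta\subset\operatorname{gr}\mathfrak u_\beta.$$

Take dimensions over $F_0$, and let $\ell$ be the absolute rank of $G$. The absolute ranks of the $G_i$, weighted by the degrees of their base fields over $F_0$, add up to $\ell$. Hence
$$\dim\mathfrak u=\tfrac12(\dim\mathfrak g-\ell),\qquad \dim\mathfrak u_\beta\le\tfrac12(\dim\mathfrak g_\beta-\ell),$$
with equality only if the minimal parabolic subgroup is a Borel subgroup.

Consider the form $\langle\alpha,[x,x']\rangle$, the sum of the forms given by $\beta$ and by $b$. The first has radical $\mathfrak g_\beta$. The second has valuation at least $\nu(x)+\nu(x')-2t$. This is at least $\mu_t(x)+\mu_t(x')$, and strictly larger if $x$ or $x'$ lies in $\mathfrak m$. By Lemma 3.1(4), the graded form is therefore the orthogonal sum of $\dot b([x,x'])$ on $\operatorname{gr}\mathfrak g_\beta$ and a non-degenerate form on $\operatorname{gr}\mathfrak m$.

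The space $\mathfrak l=\operatorname{gr}_{\mu_t}\mathfrak u$ is isotropic. So $L=\mathfrak l\cap\operatorname{gr}\mathfrak m$ has dimension at most $\frac12\dim\mathfrak m$.

Let $x=x'+x''\in\mathfrak u$, with $x'\in\mathfrak g_\beta$ non-zero and $x''\in\mathfrak m$. If $\mu_t(x')\le\mu_t(x'')$, then $\nu(x')<\nu(x'')$. Hence the projection of $\mathfrak l$ to $\operatorname{gr}\mathfrak g_\beta$ lies in $\operatorname{gr}_\nu\mathfrak u\cap\operatorname{gr}\mathfrak g_\beta$. We obtain
$$\dim\mathfrak u\le\dim\mathfrak u_\beta+\dim L\le\tfrac12(\dim\mathfrak g-\ell)=\dim\mathfrak u,$$
so equality holds throughout. This proves (1), and shows that we have a Borel subgroup and that $L$ is Lagrangian.

The projection of $\mathfrak l$ to $\operatorname{gr}\mathfrak m$ is orthogonal to $L$, so it equals $L$. This proves (2). Finally, $\dot b$ kills $[\operatorname{gr}\mathfrak u_\beta,\operatorname{gr}\mathfrak u_\beta]$. Over the fraction field of its graded base field, each $\operatorname{gr}\mathfrak g_i$ is a quasi-split classical Lie algebra in odd characteristic. So these commutators span all non-simple positive root spaces, which gives (3). ∎

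Let $\rho^\vee$ be the combination of coroots of $S$ that takes the value $1$ on every simple root. We call its weights *heights*. It grades $V^i$ with $m_i'$ consecutive heights.

**Lemma 4.2.** *In Proposition 4.1, after conjugating $(U,\alpha)$ by an element $g\in G$ as in Lemma 3.3, the following holds. Let $\omega$ be a real cocharacter of $S$, and let $k\ge0$. Suppose that $a(\omega)\le k$ for every root $a$ such that $\dot b$ is non-zero on $\operatorname{gr}\mathfrak g_{\beta,a}$. Then*
$$\nu_{y+s\omega}(b)\ge-2t-ks\quad\text{for all small }s\ge0.$$
*The conjugation changes neither $\operatorname{gr}_\nu\mathfrak u$ nor the restriction of $\dot b$ to $\operatorname{gr}\mathfrak g_\beta$.*

*Proof.* Let $b_1$ be the sum of the components of $b$ of weight $0$ and of the weights $-a$, for these roots $a$. The class of $b-b_1$ annihilates $\operatorname{gr}\mathfrak g_\beta$. Take $z$ as in (3.2), and put $g=\operatorname{cay}(z)$. By (3.3), the new $b$ is congruent to $b_1$ modulo $\mathfrak g_{>-2t}$, and the estimate follows. ∎

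We call this *normalising* the triple. When $t=0$, the element $g$ lies in $H^1_y$. By Proposition 4.1(3), we may always take $\omega=\rho^\vee$ and $k=1$.

## 5. Semisimple characters on unipotent subgroups

**Theorem 5.1.** *If $(y,U,\alpha)$ is a triple of level $t\ge0$, then $\Theta=\psi_\beta$ on $U\cap\tilde H_y(t)$.*

*Proof.* The function $\psi_\beta=\psi_\alpha\psi_b^{-1}$ is a character of this group, and hence so is $\Delta$.

Suppose first that $t\ge r/2$. To treat a given element, we may increase $t$ slightly and take $y$ rational. By (S2), the group and the function $\Delta$ are the same for $\beta$ and for $\gamma$. The triple also has level $t$ relative to $\gamma$. So this case follows by induction.

Now suppose that the theorem fails. Then for some fixed $\sigma>0$ there are *counterexamples*: tuples $(y,t,U,\alpha,u)$ such that $(y,U,\alpha)$ has level $t$ and
$$u\in U,\qquad \mu_{y,t}(u-1)\ge\sigma,\qquad \Delta(u)\ne1.$$
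All of them have $t<r/2$. The conditions are closed, and the flag variety is compact. So the counterexamples form a compact set modulo $G_\beta$. Choose one with $t$ maximal. By Lemma 3.3 we may normalise it.

By Proposition 4.1(2), the class of $u-1$ in degree $\sigma$ is $\xi'+\xi''$, with $\xi'\in\operatorname{gr}\mathfrak u_\beta$ and $\xi''\in L$. Lift $\xi''$ to $x''\in\mathfrak u$, and put $u''=\operatorname{cay}(x'')$.

On $\mathfrak m$ the norm $\mu_t$ does not depend on $t\le r/2$. So $\mu_{y,t'}(u''-1)\ge\sigma$ for $t'$ slightly larger than $t$. By maximality, $\Delta(u'')=1$. Hence $u'=uu''^{-1}$ has $\Delta(u')\ne1$, and
$$u'-1=x_1+x_2,\qquad x_1\in\mathfrak u_\beta,\qquad \nu_y(x_1)\ge t+\sigma,\qquad \mu_{y,t}(x_2)>\sigma.$$

Put $y'=y+s\rho^\vee$ and $t'=t+s$, with $s>0$ small. Then $\nu_{y'}(x_1)\ge t'+\sigma$, and $\mu_{y',t'}(x_2)>\sigma$ by continuity. Lemma 4.2 gives $\nu_{y'}(b)\ge-2t-s\ge-2t'$. So $(y',t',U,\alpha,u')$ is a counterexample with $t'>t$, a contradiction. ∎

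**Proposition 5.2.** *A smooth character $\chi$ of $U$ agrees with $\theta_y$ on $U\cap H^1_y$ if and only if, after conjugating $(U,\chi)$ by an element of $J^1_y$, we have $\chi=\psi_\alpha$ for a triple $(y,U,\alpha)$ of level $0$.*

*Proof.* Sufficiency is Theorem 5.1 with $t=0$.

For necessity, choose the conjugate and a representative $\alpha$ of $\chi$ so that the level $t$ is minimal. This is possible because $\nu$ takes a discrete set of values. Suppose that $t>0$, and put $\mathfrak L=\mathfrak g\cap\{\mu_t>0\}$.

By Theorem 5.1, $\psi_b$ is trivial on $U\cap\tilde H_y(t)$. So $\langle b,\cdot\rangle$ maps $\mathfrak u\cap\mathfrak L$ into $\mathfrak p_{F_0}$. This lattice is a direct summand of $\mathfrak L$. Hence, after changing $\alpha$ by an element of $\mathfrak u^\perp$, we may assume that $\langle b,\mathfrak L\rangle\subset\mathfrak p_{F_0}$.

Now $\mathfrak L$ is the intersection of $\mathfrak g_{>t}$ with $\mathfrak g_\beta+\{x\in\mathfrak m:\mu_0(x)>0\}$. Taking duals and using Lemma 3.1(4), we get
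$$b=b'+\sum_j[\beta,z_j],\qquad \nu(b')\ge-t,\qquad z_j\in F_0x_j\cap\mathfrak m,\qquad \nu(z_j)+\nu([\beta,z_j])\ge0.$$

Let $-k$ be the least of the numbers $\nu([\beta,z_j])$, and suppose that $k>t$. Let $z$ be the sum of the $z_j$ that attain it. Then $\nu(z)\ge k$ and $\operatorname{cay}(z)\in J^1_y$. By (3.3), conjugation by this element removes those terms, with an error in $\mathfrak g_{\ge0}$ that we absorb into $b'$. After finitely many steps we have $\nu(b)\ge-t$. The level is then at most $t/2$, a contradiction. ∎

## 6. Descent of Whittaker data

Fix $\mathfrak w=\mathfrak w(c)$.

**6.1.** Given a Borel subgroup of $G_\beta$ with $U_\beta$ and $S$ as above, call $b_0\in\mathfrak g$ *principal* if it preserves each $V^i$ and has height $-1$. The smooth characters of $U_\beta$ are the $\psi_{b_0}$ with $b_0$ principal.

**Lemma 6.1.** *Let $b_0$ be principal, with $\psi_{b_0}$ non-degenerate on $U_\beta$. Then $\alpha=\beta+b_0$ has a $c$-vector if and only if $\mathfrak w$ descends and $(U_\beta,\psi_{b_0})\in\mathfrak w_\beta$.*

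*Proof.* We work on one block $V^i$, and write $E,\lambda,\delta,m'$ without the index. Define $Y\in\operatorname{End}_E(V^i)$ by
$$\operatorname{tr}_F(b_0x)=\lambda(\operatorname{tr}_E(Yx))\quad\text{for all }x\in\operatorname{End}_E(V^i).$$
Then $Y$ is skew, has height $-1$, and represents $\psi_{b_0}$ on $U_\beta\cap G_i$. So the $i$-th component of the pair lies in $\mathfrak w_i(c_i)$ exactly when
$$h_i(Y^{m'-1}w,w)=c_i\quad\text{for some }w\in V^i.\tag{6.1}$$

Let $D(b_0)$ be the part of $Q_i(\beta_i+b_0)$ that is linear in $b_0$. It commutes with $\beta_i$, and we claim that $D(b_0)=\delta Y$. Both sides are $\operatorname{End}_E(V^i)$-bimodule maps of $b_0\in\operatorname{End}_F(V^i)$. So it suffices to take $V^i=E$ and $b_0(z)=\lambda(\delta^{-1}z)$. Then $Y=\delta^{-1}$ and $D(b_0)=1$, as claimed.

It follows that $Q_i(\alpha)$ is $\delta Y$ plus terms of height at most $-2$. Hence $Q_i(\alpha)^{m'}=0$ and $Q_i(\alpha)^{m'-1}=(\delta Y)^{m'-1}$ on $V^i$. For $w\in V^i$ we may therefore write $Z_w=R_w/Q_i^{m'}$, with $R_w$ a polynomial.

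For any polynomial $f$, the number $h(f(\alpha)w,w)$ is the coefficient of $T^{-1}$ in $fZ_w$. Letting $f$ run over the multiples of $Q_i^{m'-1}$, we find
$$R_w(\beta_i)=\delta^{m'}h_i(Y^{m'-1}w,w).$$

As $\alpha$ is block triangular, $\det(T-\alpha)=Q$. By Lemma 2.1(3) and partial fractions, $\alpha$ has a $c$-vector exactly when each $V^i$ contains a vector $v_i$ with $R_{v_i}\equiv R_i$ modulo $Q_i^{m'}$. This implies (6.1).

Conversely, let $w$ satisfy (6.1). In the local ring $F[T]/(Q_i^{m'})$, the element $R_i/R_w$ is congruent to $1$ modulo $Q_i$. It is fixed by the involution $f(T)\mapsto\bar f(-T)$, which multiplies both $Z_w$ and $cT^e/Q$ by $-\epsilon$. Its unique square root $f\equiv1$ is then fixed as well, and $v_i=f(\alpha)w$ has the required property. ∎

**6.2.** We say that a pair $(U_\beta,\chi_\beta)$ is *centred* at $y$ if the following holds, for some $S$ that normalises $U_\beta$ and whose apartment contains $y$. On each simple root space, the character $\chi_\beta\circ\operatorname{cay}$ is trivial on $\{\nu_y>0\}$ and non-trivial on $\{\nu_y\ge0\}$. If $G_\beta$ has compact centre, then a non-degenerate pair is centred at exactly one point of the apartment of each such $S$, and this point is a vertex.

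Given a triple of level $0$, choose $U_\beta$ and $S$ by Proposition 4.1. Let $b_0$ be the block-diagonal component of $b$ of height $-1$, and put $\chi_\beta=\psi_{b_0}$. We call $(U_\beta,\chi_\beta)$ the *attached pair*. It is centred at $y$ exactly when $\dot b$ is non-zero on every simple root space.

A *configuration* is a tuple $(y,\alpha,v)$ with $\nu_y(\alpha-\beta)\ge0$ and $v$ a $c$-vector for $\alpha$. It gives a pair $(U,\psi_\alpha)\in\mathfrak w$ and a triple of level $0$. We call it *centred* if its attached pair is centred at $y$.

**Lemma 6.2.** *If a configuration is centred, then $\mathfrak w$ descends and the attached pair lies in $\mathfrak w_\beta$.*

*Proof.* By Lemma 6.1, it suffices to conjugate $\alpha'=\beta+b_0$ into $\alpha+\mathfrak u^\perp$.

We first show that $z\mapsto[z,\dot b_0]$ maps $\operatorname{gr}\mathfrak g_\beta$ onto the dual of $\operatorname{gr}\mathfrak u_\beta$. Under the trace form, $\dot b_0$ corresponds on each block to an element $\dot Y$ of height $-1$ with all simple root components non-zero. We must show that an element $x\in\operatorname{gr}\mathfrak u_\beta$ commuting with $\dot Y$ is zero. It kills the first vector of the flag and its images under the powers of $\dot Y$. These span $\operatorname{gr}V^i$ or a non-degenerate hyperplane in a quadratic space. As $x$ is skew, it is zero.

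We now approximate successively. Suppose that $\nu(\alpha'-\alpha)\ge k\ge0$. We first arrange that the class of $\alpha'-\alpha$ in degree $k$ annihilates $\operatorname{gr}\mathfrak u_\beta$. For $k=0$ this holds already. For $k>0$, the surjectivity lets us achieve it by conjugating $\alpha'$ by $\operatorname{cay}(z_0)$, with $z_0\in\mathfrak g_\beta$ and $\nu(z_0)\ge k$.

By Proposition 4.1(1), the class now lies in $\operatorname{gr}(\mathfrak u^\perp)+\operatorname{gr}(\mathfrak g_\beta^\perp)$. Remove its first part by adding an element of $\mathfrak u^\perp$ to $\alpha$. Remove its second part by conjugating $\alpha'$, using (3.2) and (3.3). Then $\nu(\alpha'-\alpha)>k$, and the leading term of $\alpha'-\beta$ is unchanged on $\operatorname{gr}\mathfrak g_\beta$. The process converges. ∎

**6.3.** Put $l=\lfloor N'/2\rfloor$. For a configuration and any norm $y'$ on $V$, define
$$\phi_k(y')=y'(v\wedge\alpha v\wedge\dots\wedge\alpha^{k-1}v),\qquad \Phi=(\phi_1,\dots,\phi_l).$$
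Each $\phi_k$ is concave on every apartment. We order the values of $\Phi$ lexicographically.

Let $a$ be a simple root of $G_i$. The corresponding maximal parabolic subgroup is the stabiliser of an isotropic $E_i$-subspace $X\subset V^i$. Let $\omega_a$ be the cocharacter of $S$ with weights $1,0,-1$ on $X$, $X^\perp/X$ and $V/X^\perp$. It is a positive multiple of the fundamental coweight.

**Lemma 6.3.** *If $\omega\ne0$ is a non-negative combination of the $\omega_a$, then $\Phi(y+s\omega)>\Phi(y)$ for small $s>0$.*

*Proof.* By concavity we may take $\omega=\omega_a$. Write $\mathcal V_k=\operatorname{gr}V_k$ and $\mathcal X=\operatorname{gr}X$. If $k\le l$ and $\mathcal V_k\subset\mathcal X^\perp$, then an orthogonal basis of $V_k$ adapted to $\mathcal V_k\cap\mathcal X$ shows that
$$\phi_k(y+s\omega)\ge\phi_k(y)+s\dim(\mathcal V_k\cap\mathcal X).$$
So it suffices to find $k\le l$ with $\mathcal V_k\subset\mathcal X^\perp$ and $\mathcal V_k\cap\mathcal X\ne0$.

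Let $k$ be maximal with $\mathcal V_k\subset\mathcal X^\perp$. If $k>l$, then $\mathcal X\subset\mathcal V_{N'-k}\subset\mathcal V_l$, and the index $l$ will do.

Otherwise choose $w\in\mathcal V_{k+1}$ outside $\mathcal X^\perp$. The algebra $\operatorname{gr}(\mathfrak u_\beta\cap\mathfrak g_i)$ lowers the flag $(\mathcal V_j)$, by Proposition 4.1(1). Its common kernel on $\operatorname{gr}V^i$ is a $\operatorname{gr}E_i$-line in $\mathcal X$. So it does not kill $w$, and applying it repeatedly to $w$ gives a non-zero vector of $\mathcal V_k\cap\mathcal X$. ∎

**Proposition 6.4.** *The following are equivalent: $\mathfrak w$ descends; there is a configuration; there is a centred configuration.*

*Suppose that these hold, that $G_\beta$ has compact centre, and that $(U_\beta,\chi_\beta)\in\mathfrak w_\beta$ is centred at $y$. Then every centred configuration has a $G_\beta$-conjugate at $y$ with attached pair $(U_\beta,\chi_\beta)$.*

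*Proof.* If $\mathfrak w$ descends, Lemma 6.1 gives $\alpha=\beta+b_0$ with a $c$-vector. We have $\nu_y(b_0)\ge0$ for $y$ far enough in the direction $-\rho^\vee$. So there is a configuration.

Suppose that there is a configuration. Every configuration satisfies
$$2y(v)+(N'-1)\nu(\beta)\le\operatorname{val}(c),$$
so $\phi_1(y)=y(v)$ is bounded above. Those with $\phi_1(y)$ at least a given constant form a compact set modulo $G_\beta$. Hence there is a configuration with $\Phi(y)$ maximal. Normalising it does not change $\Phi(y)$.

If $\dot b$ vanished on the space of a simple root $a$, then Lemma 4.2, with $k=0$, would show that $(y+s\omega_a,\alpha,v)$ is a configuration. This contradicts Lemma 6.3. So the configuration is centred. By Lemma 6.2, the existence of a centred configuration implies descent.

For the last assertion, use Lemma 6.2 to conjugate the attached pair to $(U_\beta,\chi_\beta)$. A further conjugation by $U_\beta$ makes the two tori equal, and then the two centres coincide. ∎

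## 7. The $\beta$-extension and the depth-zero part

**Lemma 7.1.** *Let $y$ be a vertex, and let $y'$ be close to $y$. A vector of $\kappa$ that transforms by $\Theta$ under $H^1_{y'}\cap J^1_y$ transforms by $\Theta$ under all of $H^1_{y'}$.*

*Proof.* We first show that $\kappa$ contains $\theta_{y'}$. Moving $y'$ slightly only enlarges $H^1_{y'}$, so for this we may take $y'$ as in (S5). Put $K'=P_{y'}^+J^1_y$. By Mackey's formula, some $g\in P_1(\Lambda')$ intertwines $\theta_{y'}$ with $\kappa|_{K'}$. Then $g$ intertwines $\theta_y$, so it lies in $J^1_yG_\beta J^1_y\cap P_1(\Lambda')=K'$. Thus $\kappa$ contains $\theta_{y'}$, and hence $\eta_{y'}$.

Write $y'=y+s\omega$, and decompose $W=J^1_y/H^1_y$ as $W_-\oplus W_0\oplus W_+$ by the sign of the $\omega$-weight. We have
$$|W_-|=|W_+|,\qquad (H^1_{y'}\cap J^1_y)/H^1_y=W_+,\qquad J^1_{y'}/H^1_{y'}\cong W_0.$$
The vectors in the statement form a space of dimension $|W|^{1/2}/|W_+|=\dim\eta_{y'}$. So this space is the copy of $\eta_{y'}$. ∎

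Let $(y,U,\alpha)$ be a triple of level $0$, and put $\chi=\psi_\alpha$. By Theorem 5.1, $\chi$ and $\theta_y$ combine to a character $\Theta_\chi$ of
$$K_1=(U\cap J_y)H^1_y.$$
By Proposition 4.1(2), the image of $U\cap J^1_y$ in $J^1_y/H^1_y$ is the degree-zero part of $L$, which is Lagrangian. Comparing dimensions gives
$$\eta_y\cong\operatorname{Ind}_{K_1\cap J^1_y}^{J^1_y}\Theta_\chi.\tag{7.1}$$
Proposition 4.1(2) also shows that $U\cap J_y$ and $U_\beta\cap P_y$ have the same image $\mathcal U$ in $P_y/P_y^+$. Let $K$ be the inverse image of $\mathcal U$ in $J_y$.

**Proposition 7.2.** *Suppose that $y$ is a vertex. For every representation $\tau$ of $P_y/P_y^+$,*
$$\operatorname{Hom}_{U\cap J_y}(\kappa\otimes\tau,\chi)\cong\operatorname{Hom}_{U_\beta\cap P_y}(\tau,\chi_\beta).$$
*Moreover, $\kappa|_K\otimes\chi_\beta\cong\operatorname{Ind}_{K_1}^K\Theta_\chi$.*

*Proof.* We may normalise the triple. On $J_y$ the function $\psi_b$ factors through $P_y/P_y^+$. By Proposition 4.1(3), it equals $\chi_\beta$ on $\mathcal U$.

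By (7.1), the $(U\cap J^1_y,\chi)$-coinvariants of $\kappa$ form a line. The group $U\cap J_y$ acts on it by a character $\xi$. Since $\chi=\psi_\beta\psi_b$, both assertions will follow if $\xi=\psi_\beta$. This equality holds on $U\cap J^1_y$.

Put $y'=y+s\rho^\vee$, with $s>0$ small. By Lemma 4.2, $(y',U,\alpha)$ has level $s/2$. Heights on $B$ are integers, so $\tilde H_{y'}(s/2)=\tilde H_{y'}(0)$. Theorem 5.1 therefore gives $\Theta=\psi_\beta$ on $U\cap H^1_{y'}$.

In particular, $\Theta$ and $\Theta_\chi$ agree on $H^1_{y'}\cap K_1\cap J^1_y$. So the induced model (7.1) contains a function that is non-zero at $1$ and transforms by $\Theta$ under $H^1_{y'}\cap J^1_y$. Its image in the coinvariants is non-zero. By Lemma 7.1, we get $\xi=\Theta=\psi_\beta$ on $U\cap H^1_{y'}$. This group maps onto $\mathcal U$, by Proposition 4.1(2). Hence $\xi=\psi_\beta$. ∎

The depth-zero statement is well known; compare [DR09, §6].

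**Lemma 7.3.** *Suppose that $G_\beta$ has compact centre, $y$ is a vertex and $\tau$ is cuspidal. If $\operatorname{Hom}_{U_\beta\cap P_y}(\tau,\chi_\beta)\ne0$, then $(U_\beta,\chi_\beta)$ is centred at $y$. The representation $\pi_0$ is $\mathfrak w_\beta$-generic if and only if this space is non-zero for some pair in $\mathfrak w_\beta$.*

*Proof.* The character $\chi_\beta$ is trivial on $U_\beta\cap P_y^+$. If the pair is not centred, there is a simple root $a$ such that $\chi_\beta$ is trivial on $N_a\cap P_y$, where $N_a$ is the unipotent radical of the corresponding maximal parabolic subgroup. Since $y$ is a vertex and the centre is compact, the image of this group is the unipotent radical of a proper parabolic subgroup of the finite quotient. This contradicts cuspidality. The second assertion is Mackey's formula. ∎

## 8. Main theorem

**Proof of Theorem 1.1.** By Mackey's formula, $\pi$ is $\mathfrak w$-generic if and only if
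$$\operatorname{Hom}_{U\cap J_y}(\kappa\otimes\tau,\chi)\ne0\quad\text{for some }(U,\chi)\in\mathfrak w.\tag{8.1}$$

Suppose that (8.1) holds. Then $\chi$ agrees with $\theta_y$ on $U\cap H^1_y$. By Proposition 5.2, we may assume that $(U,\chi)$ comes from a configuration at $y$. By Proposition 7.2, $\tau$ contains the attached character $\chi_\beta$. The configuration is then centred, by Lemma 7.3. Lemma 6.2 shows that $\mathfrak w$ descends and that the attached pair lies in $\mathfrak w_\beta$. So $\pi_0$ is $\mathfrak w_\beta$-generic.

Conversely, suppose that $\mathfrak w$ descends and that $\pi_0$ is $\mathfrak w_\beta$-generic. Lemma 7.3 gives a pair in $\mathfrak w_\beta$ that is centred at $y$ and whose character occurs in $\tau$. By Proposition 6.4, this pair is attached to a configuration at $y$. Proposition 7.2 now gives (8.1). ∎

The second part of the next corollary is an analogue, for strata, of Shahidi's conjecture.

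**Corollary 8.1.**

1. *The set $\mathfrak X_\beta(F_0)$ is non-empty if and only if some Whittaker datum descends. Its non-emptiness is therefore necessary for $\pi$ to be generic, and it is sufficient when $G_\beta$ is a torus.*
2. *Fix $\mathfrak w$. Among the $\mathrm{GL}(V)$-conjugates of $\beta$ in $\mathfrak g$, those for which $\mathfrak w$ descends form exactly one orbit under the isometry group of $(V,h)$.*

*Proof.* (1) If $\beta$ is Hessenberg for $U$, a small Hessenberg perturbation $\alpha$ makes $\psi_\alpha$ non-degenerate. This gives a configuration for some $c$, so Proposition 6.4 applies.

Conversely, take $\beta+b_0$ from Lemma 6.1, and conjugate it by elements of $S$ so that $b_0$ tends to $0$. Any limit of the corresponding flags lies in $\mathfrak X_\beta(F_0)$.

(2) The orbits correspond to the tuples of isometry classes $(h_i)$ for which $\perp_i\lambda_i\circ h_i\cong h$. One checks from (3.1) that $\bar c_i=\epsilon(-1)^{m_i'-1}c_i$. By Lemma 2.1(2), the existence of $\mathfrak w_i(c_i)$ then singles out exactly one class $h_i$, except on an even orthogonal block. There it leaves one line free, and we fix this line by the determinant of $h$.

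For the resulting space, Lemma 6.1 provides a $c$-vector. If $e=0$, the space is isometric to $V$ by Lemma 2.1(2). If $e=1$, it shares a non-degenerate hyperplane with $V$ and has the same determinant. Indeed, in the absence of a zero block both determinants equal $Q(0)$ modulo squares. So it is again isometric to $V$. ∎

**Theorem 8.2.** *Suppose that $G_\beta$ has compact centre. Let $\pi$ be an irreducible representation of $G$, not necessarily cuspidal, that contains one of the characters $\theta_{y'}$.*

*If $\mathfrak w$ does not descend, then $\pi$ is not $\mathfrak w$-generic. If it descends, let $(U_\beta,\chi_\beta)\in\mathfrak w_\beta$ be centred at $y$, and put $K=(U_\beta\cap P_y)J^1_y$. Then $\pi$ is $\mathfrak w$-generic if and only if it contains $\kappa|_K\otimes\chi_\beta$.*

*Moreover, for a configuration at $y$ with this attached pair, the $(K_1,\Theta_\chi)$-eigenspace of $\pi$ injects into the coinvariants $\pi_{U,\chi}$.*

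*Proof.* Write $\mathbf e_1$ for the idempotent of $(K_1,\Theta_\chi)$, and $\pi^{\theta_y}$ for the $\theta_y$-isotypic space.

*Necessity.* Let $\pi$ be $\mathfrak w$-generic. Consider the configurations with the following property:

$(*)$ some $(U,\chi)$-equivariant functional $\Omega$ on $\pi$ is non-zero on $\pi^{\theta_y}$.

They exist by Proposition 5.2, since $\pi^{\theta_{y'}}$ generates $\pi$. Property $(*)$ is preserved by $G_\beta$ and by normalising.

It is also a closed condition. Indeed, near a given configuration $(y,\alpha,v)$, the isotypic spaces lie in $\pi^{\theta_y}$. The nearby pairs in $\mathfrak w$ are conjugates of $(U,\chi)$ by elements of $\ker\theta_y$, because the orbit map onto $\mathfrak w$ is open.

We claim that $(*)$ survives the move to $y'=y+s\omega_a$ in the proof of Proposition 6.4. Put $K_2=H^1_{y'}$, and let $\mathbf e_2$ be the idempotent of $\theta_{y'}$. By Proposition 4.1(2),
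$$K_2=(U\cap K_2)(J^1_y\cap K_2).$$
The two characters agree on $K_1\cap K_2=(U\cap K_2)H^1_y$, by Theorem 5.1. By (7.1), an element of $J^1_y$ intertwines $\Theta_\chi$ only if it lies in $K_1$. Hence $\mathbf e_1\mathbf e_2\mathbf e_1$ is a positive multiple of $\mathbf e_1$.

Since $\Omega\circ\mathbf e_1=\Omega$ on $\pi^{\theta_y}$, it follows that $\Omega$ is non-zero on $\mathbf e_2\pi$. This proves the claim.

The proof of Proposition 6.4 now yields a centred configuration with property $(*)$. So $\mathfrak w$ descends and $\mathbf e_1\pi\ne0$. By Propositions 6.4 and 7.2, $\pi$ contains $\kappa|_K\otimes\chi_\beta$.

*Sufficiency.* We show that an element $u\in U$ that intertwines $\Theta_\chi$ lies in $J_y$. Granting this, let $U'$ be a compact open subgroup of $U$ containing $U\cap J_y$, and let $\mathbf e'$ be the idempotent of $(U',\chi)$. Then $\mathbf e_1\mathbf e'\mathbf e_1$ is a positive multiple of $\mathbf e_1$. So $\mathbf e_1\pi$ injects into $\pi_{U,\chi}$, and Proposition 7.2 completes the proof.

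By (S4), $u=j_1gj_2$ with $j_1,j_2\in J^1_y$ and $g\in G_\beta$. Every orbit of the pro-$p$ Iwahori subgroup $K\cap G_\beta$ meets the apartment of $S$. After multiplying $u$ by an element of $U\cap J_y$, we may therefore assume that $gy=y+\omega$ lies in this apartment.

The element $g$ intertwines $\kappa|_K\otimes\chi_\beta$. So this representation has a vector $w\ne0$ that transforms by $\Theta$ under $K\cap H^1_{gy}$.

Put $y'=y+s\omega$, with $s>0$ small. The group $H^1_{y'}\cap J^1_y$ is generated by $H^1_y$ and Cayley transforms of weight vectors of positive $\omega$-weight, and the latter lie in $H^1_{gy}$. By Lemma 7.1, $w$ transforms under $\kappa(H^1_{y'})$ by $\Theta$.

Suppose that $a(\omega)>0$ for a simple root $a$. For $x\in\mathfrak g_{\beta,a}$ with $\nu_y(x)\ge0$, the element $\operatorname{cay}(x)$ lies in both $H^1_{y'}$ and $K\cap H^1_{gy}$. Comparing its two actions on $w$ gives $\chi_\beta(\operatorname{cay}x)=1$. This is impossible for a centred pair. So $-\omega$ is a non-negative combination of the $\omega_a$.

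Finally, $u$ fixes the wedge products that define $\Phi$, and $uy=j_1(y+\omega)$. So the concave function $s\mapsto\phi_k(j_1(y+s\omega))$ takes the same value at $0$ and at $1$. It is therefore at most $\phi_k(y)$ for $s<0$. For small $|s|$, the element $j_1$ fixes $y+s\omega$. Lemma 6.3 now forces $\omega=0$. Hence $g\in P_y$ and $u\in J_y$. ∎

## Appendix. The groups $U(2,1)$ and $\mathrm{Sp}_4$

**A.1.** Let $G=U(2,1)$, with $\det h=1$ as in [Na19]. The unique Whittaker datum is $\mathfrak w(1)$. For strata of types (A), (B) and (D) in the terminology of that paper, $G_\beta$ is a torus, and Corollary 8.1(1) recovers its results. In type (D), with $V^i=Fv_i$, our criterion reads
$$h(v_i,v_i)\prod_{j\ne i}(\beta_i-\beta_j)\in\mathrm N_{F/F_0}(F^\times)\quad\text{for all }i,$$
whether or not $F/F_0$ is ramified.

In type (C), $\beta$ has an eigenvalue $\beta_1$ on a line and an eigenvalue $\beta_2$ on a plane $V^2$. The datum descends exactly when $V^2$ is isotropic. Then $\pi$ is generic exactly when $\pi_0$ is generic for the datum of $U(1,1)$ with label $(\beta_2-\beta_1)^{-1}$. Such $\pi_0$ always exist, whereas [Na19] asserts that type (C) is never generic.

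Here is a direct check. Let $F/F_0$ be unramified, and let $y$ be given by the lattice spanned by a Witt basis $(e_1,e_0,e_{-1})$. Take $\beta_2=0$, and let $\beta_1$, of valuation $-2m<0$, act on $Fe_0$. Let $U$ be upper triangular.

The representation $\kappa|_K$ is induced from the character of $K_1$ that extends $\theta_y$ and is trivial on $U\cap J_y$. This is Proposition 7.2 with $\alpha=\beta$, and it is also shown in [Na19]. Coset representatives for $K/K_1$ are lower unipotent matrices with $(2,1)$-entry $x\in\mathfrak p_F^m/\mathfrak p_F^{m+1}$.

Conjugating the central element of $U$ with corner entry $d\in\mathfrak o_F$ by such a matrix gives the middle entry $1+dx\bar x$. So $\kappa|_{U\cap J_y}$ is a sum of characters, whose restrictions to the centre of $U$ are
$$d\longmapsto\psi_F(\beta_1x\bar xd).$$
These are non-trivial for $x\notin\mathfrak p_F^{m+1}$, which is overlooked in [Na19, Lemma 6.3.3].

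The cuspidal representation $\tau$ contains every non-trivial character of $\mathcal U$. Hence $\kappa\otimes\tau$ contains a character of $U\cap J_y$ that is trivial on the centre of $U$. This character extends to $U$, so $\pi$ is generic.

**A.2.** For $\mathrm{Sp}_4$, Theorem 1.1 agrees with [BlS09] in cases (I)–(III) of that paper. In case (IV) we have $\beta=\beta_1\oplus0$ and $G_\beta=U(1)\times\mathrm{SL}_2$. The datum $\mathfrak w(c)$ descends for $c$ in one coset of $\mathrm N_{E_1/F}(E_1^\times)$, and the label on $\mathrm{SL}_2$ is $c/\mathrm N_{E_1/F}(\beta_1)$. So case (IV) contains generic representations, contrary to the statement in the arXiv version of [BlS09]. We do not know whether either statement has been corrected elsewhere.
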